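\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ATL}[1]{\widehat{TL}_{#1}(q)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\title[Classification of affine Markov traces]{A short classification of the Markov traces on the affine Temperley-Lieb tower of type $\tilde A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Al Harbat states that the tower of affine Temperley-Lieb algebras of type $\tilde A$ carries exactly one Markov trace, the pullback $\rho$ of the Jones trace. We show that the uniqueness assertion is false as stated, for every value of the parameter. We then give a short, self-contained proof of the correct statement: a Markov trace is determined by its component on $\ATL{2}$, and this component depends on a sequence of free parameters. In particular, $\rho$ is the only Markov trace whose second component is $\rho_2$.
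\end{abstract}

\maketitle

\section{Introduction}

The Jones polynomial was first obtained from a family of traces on the Temperley-Lieb algebras of type $A$, compatible with the Markov moves on braids \cite{Jones83,Jones85}. Whenever a tower of algebras receives a tower of braid groups, one may therefore ask for a list of its Markov traces.

In type $B$, where braids close up to links in a solid torus, such traces depend on additional parameters. They were studied by tom Dieck for Temperley-Lieb algebras \cite{tD} and classified by Geck and Lambropoulou for Iwahori-Hecke algebras \cite{GL97}. Versions without a quadratic relation on the extra generator are treated in \cite{La,Di}. For Temperley-Lieb algebras the parameters reflect the fact that the Kauffman bracket skein module of the solid torus is a polynomial ring in the core curve \cite{Tu}.

Type $\tilde A$ was taken up by Al Harbat \cite{AH}, who built a tower
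$$\ATL{1}\xrightarrow{F_1}\ATL{2}\xrightarrow{F_2}\ATL{3}\longrightarrow\cdots$$
and defined affine Markov traces on it. His main theorem \cite[Theorem 5.5]{AH} says that the pullback $\rho$ of the Jones trace is an affine Markov trace, and that there is no other. The longest part of the argument shows that a trace on $\ATL{n+1}$ is determined by its values on so-called Markov elements \cite[Theorem 4.6]{AH}. It rests on a classification of affine fully commutative elements, and the case $n=2$ occupies a separate paper \cite{AH2}.

\emph{That theorem cannot be proved as stated, because its uniqueness assertion is false.} Corollary \ref{counter} gives a second affine Markov trace for every admissible ring and parameter, and Remark \ref{error} locates the mistake. We prove instead the existence assertion in full, together with a complete classification (Theorem \ref{main}). For $q\neq1$ in an integral domain, the classification says that the values
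$$\hat\tau_2\big((e_1e_0)^ke_1\big),\qquad k\ge1,$$
can be chosen freely and determine the affine Markov trace $\hat\tau$. Here $e_0,e_1$ are the Temperley-Lieb generators of $\ATL2$. Thus uniqueness holds at every step of the tower after $\ATL2$.

The simplification lies in the reduction to Markov elements. In a shortest word on which a trace does not vanish, the letters $e_n$ and $e_0$ can be gathered into identical pairs, and each pair is a leading term of $F_n(e_0)$. This treats all $n\geq 2$ together in about a page, using only the defining relations.

Several of our tools are borrowed. Lemma \ref{jones} is the word lemma of \cite{Jones83}, and the study of traces through cyclic shifts of shortest words is familiar from \cite{GP}. The passage from type $B$ to type $\tilde A$ in Proposition \ref{rep} is the one in \cite{GL03}. The trace $\Theta$ of Section 5 is in substance the restriction of the known trace of type $B$. We construct it with the usual tensor representation and partial traces, using a matrix that satisfies the relations of the blob algebra \cite{MS}, as in \cite{tDH}. We prove all that we need of these tools. To our knowledge, the failure of uniqueness, the classification and the short reduction have not been recorded before.

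Section 2 fixes notation. Section 3 recalls the tower and gives a way to produce affine Markov traces. Section 4 contains the reduction. In Section 5 we construct $\rho$ and $\Theta$ and conclude with the main theorem.

\section{The algebras}

Let $K$ be a nonzero commutative ring and $v=\sqrt q$ a unit of $K$ such that $q+1$ is a unit. In \cite{AH}, $K$ is moreover an integral domain of characteristic $0$. We put
$$d=-(v+v^{-1})\in K^\times .$$
Algebras are unital $K$-algebras, and a trace is a $K$-linear map $\theta$ with $\theta(ab)=\theta(ba)$.

We have $\ATL1=K$. For $n\ge2$, the algebra $\ATL n$ has generators $g_i$, $i\in\mathbb Z/n$. In the notation of \cite{AH}, $g_i=g_{\sigma_i}$ for $1\le i<n$ and $g_0=g_{a_n}$. They satisfy $g_i^2=(q-1)g_i+q$, and there is no other relation if $n=2$. If $n\ge3$, call $i$ and $j$ \emph{neighbours} when $j=i\pm1$. Then $g_i$ and $g_j$ commute unless $i$ and $j$ are neighbours, in which case
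$$g_ig_jg_i=g_jg_ig_j,\qquad V(g_i,g_j):=g_ig_jg_i+g_ig_j+g_jg_i+g_i+g_j+1=0 .$$

Set $e_i=-v^{-1}(g_i+1)$ and $T_i=vg_i$. The quadratic relation becomes $e_i^2=de_i$. It implies $V(g_i,g_j)=-v^3(e_ie_je_i-e_i)$, and the braid relation reads $V(g_i,g_j)=V(g_j,g_i)$. So for $n\ge3$ an equivalent presentation is
\begin{equation}\label{TL}
e_i^2=de_i,\qquad e_ie_je_i=e_i\ \text{ for neighbours},\qquad e_ie_j=e_je_i\ \text{ otherwise},
\end{equation}
and for $n=2$ only the first relation is kept. We have
\begin{equation}\label{gT}
g_i^{\pm1}=-1-v^{\pm1}e_i,\qquad T_i^{\pm1}=-v^{\pm1}-q^{\pm1}e_i,\qquad -v^{\pm1}d-q^{\pm1}=1 .
\end{equation}

The Temperley-Lieb algebra $TL_n(q)$ of type $A$ has generators $e_1,\dots,e_n$ and relations \eqref{TL}, with indices in $\mathbb Z$. The \emph{Jones trace} \cite{Jones83,Jones85} is the family of traces $\tau_n:TL_{n-1}(q)\to K$, $n\geq1$, satisfying
\begin{equation}\label{J}
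\tau_1(1)=1,\qquad \tau_{n+1}(h)=d\,\tau_n(h),\qquad \tau_{n+1}(he_n)=\tau_n(h)
\end{equation}
for $h\in TL_{n-1}(q)\subset TL_n(q)$. Its existence is the only result we quote, and it serves only to define $\rho$.

\section{The tower and its Markov traces}

The \emph{Dynkin automorphism} $\psi_n$ of $\ATL n$ is the rotation $e_i\mapsto e_{i+1}$, with $\psi_1=\mathrm{id}$. The morphism $F_n:\ATL n\to\ATL{n+1}$ is the unit map for $n=1$. For $n\ge2$ it is given by
$$F_n(e_i)=e_i\quad(1\le i<n),\qquad F_n(e_0)=g_ne_0g_n^{-1}=g_0^{-1}e_ng_0 .$$
The quadratic relations are clearly preserved. For $n\ge3$ so are the others, because $g_n$ commutes with $e_1,\dots,e_{n-2}$ and $g_0$ commutes with $e_{n-1}$.

\begin{definition}[{\cite[Definition 3.3]{AH}}]\label{def}
An \emph{affine Markov trace} is a family of traces $\hat\tau_n:\ATL n\to K$, $n\ge1$, such that
\begin{enumerate}
\item $\hat\tau_1(1)=1$;
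\item $\hat\tau_{n+1}(F_n(h)T_n^{\pm1})=\hat\tau_n(h)$ for all $n\geq1$ and $h\in\ATL n$;
\item $\hat\tau_n\circ\psi_n=\hat\tau_n$ for all $n\geq1$.
\end{enumerate}
We also use this definition with values in a commutative $K$-algebra $R$.
\end{definition}

Both $\rho$ and the other traces will come from the following construction. Suppose that an algebra contains elements $U_1,U_2,\dots$ satisfying the relations \eqref{TL} of type $A$, and put $G_i=-1-vU_i$. Suppose that it also contains an invertible element $X$ such that
\begin{equation}\label{X}
X\text{ commutes with }U_i\text{ for }i\ge2,\qquad XG_1X\text{ commutes with }U_1 .
\end{equation}
For $n\geq 1$, let $C_n$ be the subalgebra generated by $X^{\pm1},U_1,\dots,U_{n-1}$, and let $P_n=XG_1\cdots G_{n-1}$.

\begin{proposition}\label{rep}
There are algebra morphisms $\pi_n:\ATL n\to C_n$, given for $n\ge2$ by
$$\pi_n(e_i)=U_i\quad(1\le i<n),\qquad \pi_n(e_0)=P_nU_{n-1}P_n^{-1}.$$
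Suppose that $\tr_n:C_n\to R$ are traces with
\begin{equation}\label{M}
\tr_1(1)=1,\qquad \tr_{n+1}(a)=d\tr_n(a),\qquad \tr_{n+1}(aU_n)=\tr_n(a)\qquad(a\in C_n).
\end{equation}
Then $(\tr_n\circ\pi_n)_{n\ge1}$ is an affine Markov trace with values in $R$.
\end{proposition}

\begin{proof}
Let $n\ge2$. The braid relations among the $G_i$ and \eqref{X} give $P_nU_i=U_{i+1}P_n$ for $1\le i\le n-2$. We also have $G_{i+1}G_iU_{i+1}=U_iG_{i+1}G_i$ and
$$P_n^2=(XG_1X)(G_2G_1)(G_3G_2)\cdots(G_{n-1}G_{n-2})\,G_{n-1},$$
so $P_n^2U_{n-1}=U_1P_n^2$. Hence conjugation by $P_n$ permutes cyclically the proposed images of $e_1,\dots,e_{n-1},e_0$. Every defining relation of $\ATL n$ omits some generator, so it can be rotated to one that omits $e_0$, and these hold by hypothesis. Thus $\pi_n$ exists, and $\pi_n(\psi_n(h))=P_n\pi_n(h)P_n^{-1}$. This gives condition (3).

Since $\pi_n(e_0)=P_n^{-1}U_1P_n$ and $P_{n+1}=P_nG_n$, we have $G_n\pi_{n+1}(e_0)G_n^{-1}=\pi_n(e_0)$. Therefore $\pi_{n+1}\circ F_n=\pi_n$, which is also true for $n=1$. Conditions (1) and (2) now follow from \eqref{M} and \eqref{gT}.
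\end{proof}

\section{Traces on a single algebra of the tower}

\subsection{The case of $\ATL2$}

\begin{lemma}\label{two}
Let $t$ be a $\psi_2$-invariant trace on $\ATL2$ with $t(T_1^{\pm1})=1$. Then $t$ is determined by the values $\mu_k=t\big((e_1e_0)^ke_1\big)$, $k\ge0$, and $(q-1)(\mu_0-1)=0$.
\end{lemma}

\begin{proof}
The algebra is spanned by the alternating words in $e_0,e_1$. Up to $\psi_2$, the nonempty ones are the $(e_1e_0)^ke_1$ with $k\ge0$ and the $(e_1e_0)^k$ with $k\ge1$. On the latter $t$ takes the value $d^{-1}\mu_k$, because $e_1^2=de_1$. By \eqref{gT}, the conditions $t(T_1^{\pm1})=1$ read
$$-v\,t(1)=1+q\mu_0,\qquad -v\,t(1)=q+\mu_0 .$$
They determine $t(1)$, and their difference is the stated relation.
\end{proof}

\subsection{Reduction to Markov elements}

Fix $n\ge2$. We work in $\ATL{n+1}$, with words in the letters $e_0,\dots,e_n$. A word, possibly empty, is \emph{inner} if it uses only $e_1,\dots,e_{n-1}$. The subalgebra $B=F_n(\ATL n)$ is generated by the inner letters and by
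\begin{equation}\label{y}
y=g_ne_0g_n^{-1}=v\,e_ne_0+v^{-1}e_0e_n+e_0+e_n .
\end{equation}
The Markov elements of \cite{AH} are those of the form $b$ or $bg_nb'$ with $b,b'\in B$. The next statement therefore contains \cite[Theorem 4.6]{AH}, including the case treated in \cite{AH2}.

\begin{theorem}\label{reduction}
For $n\ge2$, a trace on $\ATL{n+1}$ that vanishes on $BT_n$ is zero.
\end{theorem}

We first prove two lemmas on words. Call a word \emph{reducible} if it equals, in the algebra, a scalar multiple of a shorter word. A word with a reducible factor is reducible.

\begin{lemma}\label{jones}
If one of the two neighbours of $e_i$ does not occur in the word $x$, then $e_ixe_i$ is reducible. In particular, $e_0xe_0$ and $e_nxe_n$ are reducible when $x$ is inner.
\end{lemma}

\begin{proof}
By symmetry, assume that $e_{i+1}$ does not occur. We use induction on the length of $x$, for all $i$ together. If $x$ contains $e_i$, apply the induction hypothesis to a shorter factor $e_ix'e_i$. If $x$ contains no $e_i$ but contains $e_{i-1}$ at least twice, apply it to a factor $e_{i-1}x'e_{i-1}$. Otherwise all letters of $x$ commute with $e_i$, except for at most one $e_{i-1}$, and we use $e_i^2=de_i$ or $e_ie_{i-1}e_i=e_i$.
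\end{proof}

A \emph{move} on a word is a cyclic shift, or an exchange of two consecutive letters that are not neighbours. Moves preserve the length and the value of every trace.

\begin{lemma}\label{pairs}
Let $w$ be a word in which $e_0$ and $e_n$ occur at least twice in total. Suppose that no sequence of moves takes $w$ to a reducible word. Then moves take $w$ to a word
$$s\,x_1\,s\,x_2\cdots s\,x_k,\qquad k\geq1,$$
where the $x_i$ are inner and $s$ is one of the two words $e_ne_0$, $e_0e_n$.
\end{lemma}

\begin{proof}
Write $w$ around a circle. By Lemma \ref{jones}, the occurrences of $e_n$ and $e_0$ alternate. So they are the ends of disjoint segments $e_nxe_0$ with $x$ inner.

Exchanges take each such segment to the form
$$x'\,(e_ne_{n-1}\cdots e_j)\,e_0,\qquad x'\text{ inner},\quad 1\le j\le n .$$
To see this, read $x$ from left to right, and let $e_i$ be the letter that follows the run $e_n\cdots e_j$ built so far. If $i\le j-2$, it commutes with the run and joins $x'$. If $i=j-1$, it extends the run. The case $i\ge j$ cannot occur, since the factor $e_ie_{i-1}\cdots e_je_i$ would be reducible by Lemma \ref{jones}.

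If $j\ge2$ in every segment, move each $e_0$ to the left across $e_{n-1}\cdots e_j$. This gives the required form with $s=e_ne_0$.

Otherwise the circle now contains a full run $e_ne_{n-1}\cdots e_1e_0$. The next letter is not an $e_i$ with $0\le i<n$, since $e_ie_{i-1}\cdots e_0e_i$ is reducible. So it is $e_n$, and we obtain the run $e_{n-1}\cdots e_0e_n$. This is the previous run with its indices lowered by one modulo $n+1$, so the argument can be repeated. Hence every $e_i$ on the circle is followed by $e_{i-1}$, and a cyclic shift of the word is $(e_0e_n\,e_{n-1}\cdots e_1)^k$. This is the required form with $s=e_0e_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $\theta$ be the trace. It vanishes on $BT_nB$. We first show that it vanishes on the $B$-bimodule $M=B+Be_nB$.

For $u=e_{n-1}$ and $u=y$ we have $u^2=du$ and $ue_nu=u$, so $u=uT_nu$ by \eqref{gT}. Also $e_i=e_i\cdots e_{n-1}\cdots e_i$ for each inner letter. So $\theta$ vanishes on every nonempty product of generators of $B$. The braid relation makes $e_n$ conjugate to $e_{n-1}$, whence $\theta(e_n)=0$. Now $T_n=-v-qe_n$ gives $\theta(1)=0$. Thus $\theta(B)=0$, and the same identity gives $\theta(Be_n)=0$. This proves $\theta(M)=0$.

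From \eqref{y} we get
\begin{equation}\label{ey}
e_ny=-q\,e_ne_0-v\,e_n,\qquad ye_n=-q^{-1}e_0e_n-v^{-1}e_n .
\end{equation}
So $M$ contains $e_ne_0$ and $e_0e_n$. By \eqref{y} it also contains $e_0$.

Suppose that $\theta\ne0$, and let $w$ be a shortest word with $\theta(w)\ne0$. Since $w\notin M$, the letters $e_0,e_n$ occur in $w$ at least twice in total. By minimality, no sequence of moves makes $w$ reducible. So we may assume that $w=sx_1\cdots sx_k$ as in Lemma \ref{pairs}. Let $\bar s$ be the reverse of $s$, and consider
$$m=s\,x_1\,y\,x_2\cdots y\,x_k\in M .$$
Expand each $y$ as $v^{\pm1}s+v^{\mp1}\bar s+e_0+e_n$. A term in which some $y$ contributes a single letter is shorter than $w$. Any other term has the length of $w$. If such a term uses $\bar s$, it has a factor $sx_i\bar s$, which contains $e_0x_ie_0$ or $e_nx_ie_n$, so it is reducible. Hence $\theta$ vanishes on all terms except the one in which every $y$ contributes $s$, and
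$$0=\theta(m)=v^{\pm(k-1)}\theta(w).$$
This is a contradiction.
\end{proof}

\section{Affine Markov traces: existence and classification}

\subsection{Existence}

Take $U_i=e_i$ and $X=1$ in $\bigcup_nTL_n(q)$. Then \eqref{X} is trivial, and $\pi_{n+1}$ is the surjection $E_n:\ATL{n+1}\to TL_n(q)$ of \cite{AH}, which fixes $g_1,\dots,g_n$ and sends $g_0$ to $g_1\cdots g_{n-1}g_ng_{n-1}^{-1}\cdots g_1^{-1}$. In particular $E_1(e_0)=e_1$. Proposition \ref{rep} and \eqref{J} give the existence assertion of \cite{AH}.

\begin{corollary}\label{rho}
The traces $\rho_n=\tau_n\circ E_{n-1}$ form an affine Markov trace $\rho$, and $\rho_2\big((e_1e_0)^ke_1\big)=d^{2k}$ for $k\ge0$.
\end{corollary}

Another choice of $X$ replaces $d$ in this formula by an indeterminate.

\begin{proposition}\label{Theta}
There is an affine Markov trace $\Theta$ with values in $R=K[z]$ such that $\Theta_2\big((e_1e_0)^ke_1\big)=z^{2k}$ for $k\ge0$.
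\end{proposition}

\begin{proof}
Let $W$ be the free $R$-module with basis $u_1,u_2$. Put $\mathcal E_n=\End_R(W^{\otimes n})$, and embed $\mathcal E_n$ in $\mathcal E_{n+1}$ by $a\mapsto a\otimes1$. In $\mathcal E_1$ let
$$D=\begin{pmatrix}-v&0\\0&-v^{-1}\end{pmatrix},\qquad X=\begin{pmatrix}0&-1\\1&z\end{pmatrix},\qquad\text{so that } X^{-1}=z-X .$$

\emph{The relations.} Let $\omega=u_2\otimes u_1-v\,u_1\otimes u_2$. Let $\omega^*$ be the linear form on $W\otimes W$ with
$$\omega^*(u_1\otimes u_2)=1,\qquad\omega^*(u_2\otimes u_1)=-v^{-1},\qquad\omega^*(u_i\otimes u_i)=0 .$$
Let $U_i\in\mathcal E_{i+1}$ act on the factors $i,i+1$ by $\xi\mapsto\omega^*(\xi)\omega$. For $u\in W$ and $a\in\mathcal E_1$, evaluation on the basis gives
$$(\omega^*\otimes1)(u\otimes\omega)=u=(1\otimes\omega^*)(\omega\otimes u),\qquad \omega^*\big((a\otimes1)\omega\big)=\Tr(Da),$$
where $\Tr$ is the matrix trace. As $\Tr D=d$, the $U_i$ satisfy \eqref{TL}. Moreover $U_1aU_1=\Tr(Da)U_1$, and in particular
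\begin{equation}\label{UXU}
U_1X^{\pm1}U_1=-v^{\mp1}z\,U_1 .
\end{equation}
Since $XG_1X=-X^2-vXU_1X$, it follows that
$$XG_1X\,U_1=(zX-X^2)U_1=U_1,\qquad U_1\,XG_1X=U_1(zX-X^2)=U_1 .$$
As $X$ acts on the first factor only, \eqref{X} holds.

\emph{The Markov conditions.} For $n\ge0$ define $p_n:\mathcal E_{n+1}\to\mathcal E_n$ by $p_n(a\otimes b)=\Tr(Db)\,a$, where $b\in\End_R(W)$. This is a map of $\mathcal E_n$-bimodules, and $p_n(1)=d$. In terms of matrix units,
$$U_1=-v\,m_{11}\otimes m_{22}-v^{-1}m_{22}\otimes m_{11}+m_{12}\otimes m_{21}+m_{21}\otimes m_{12},$$
so $p_n(U_n)=1$ for $n\ge1$. Hence \eqref{M} is satisfied by the maps
$$\tr_n(a)=d^{-1}\,p_0p_1\cdots p_{n-1}(a)=d^{-1}\Tr(D^{\otimes n}a).$$

\emph{The trace property.} Since $X+X^{-1}=z$, the algebra $C_n$ is generated over $R$ by $X,U_1,\dots,U_{n-1}$. The operator $D\otimes D$ fixes $\omega$ and $\omega^*$, so $D^{\otimes n}$ commutes with these $U_i$, and $\tr_n(U_ia)=\tr_n(aU_i)$. To deal with $X$, put $C_0=R$. We claim that for $n\ge1$
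$$\text{(a)}\quad U_nC_nU_n\subset C_{n-1}U_n,\qquad\qquad\text{(b)}\quad C_{n+1}=C_n+C_nU_nC_n .$$
We have seen (a) for $n=1$. Statement (a) makes the right side of (b) a subalgebra, so it implies (b). In turn (b) implies (a) for $n+1$, by \eqref{TL} and because $U_{n+1}$ commutes with $C_n$. This proves the claim.

By (b), $p_n(C_{n+1})\subset C_n$. So $p=p_1\cdots p_{n-1}$ is a map of $C_1$-bimodules from $C_n$ to the commutative algebra $C_1=R[X]$. For $a\in C_n$ we get $p(Xa)=Xp(a)=p(a)X=p(aX)$, hence $\tr_n(Xa)=\tr_n(aX)$. Thus $\tr_n$ is a trace on $C_n$.

By Proposition \ref{rep}, the maps $\Theta_n=\tr_n\circ\pi_n$ form an affine Markov trace. Finally $\pi_2(e_0)=XU_1X^{-1}$, so \eqref{UXU} gives $\pi_2\big((e_1e_0)^ke_1\big)=z^{2k}U_1$, and $\tr_2(U_1)=1$.
\end{proof}

\begin{corollary}\label{counter}
For every $K$ and $q$ as in Section 2, there is a $K$-valued affine Markov trace different from $\rho$.
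\end{corollary}

\begin{proof}
Put $z=0$ in $\Theta$. The value on $e_1e_0e_1\in\ATL2$ is then $0$, whereas that of $\rho$ is the unit $d^2$.
\end{proof}

\begin{remark}\label{error}
The faulty step in \cite{AH} is Proposition 4.4, according to which a $\psi_3$-invariant trace on $\ATL3$ takes the same value on $(e_1e_2e_0)^k$ and on $(e_1e_0e_2)^k$. These words are exchanged by a reflection of the Dynkin diagram, and not by a rotation. Once their values are distinguished, each pair of linear equations solved in \cite[\S5.2]{AH} has three unknowns instead of two.

In fact $\rho_3$ already separates the two words. We have $\rho_3(F_2(h)e_2)=\rho_2(h)$, $\rho_2(e_1e_0)=d$ and $\rho_2(e_1)=1$, so \eqref{ey} gives
$$\rho_3(e_1e_2e_0)=-q^{-1}(d+v)=v^{-3},\qquad \rho_3(e_1e_0e_2)=-q(d+v^{-1})=v^{3}.$$
Thus adding invariance under reflections to Definition \ref{def} would not save the original statement. Unless $q^3=1$, it would exclude $\rho$ itself.
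\end{remark}

\subsection{Classification and uniqueness}

We can now state the corrected theorem. If $K$ is an integral domain and $q\neq1$, the condition on $\mu_0$ below simply says that $\mu_0=1$.

\begin{theorem}\label{main}
Let $(\mu_k)_{k\ge0}$ be a sequence in $K$ with $(q-1)(\mu_0-1)=0$. There exists a unique affine Markov trace $\hat\tau$ such that
$$\hat\tau_2\big((e_1e_0)^ke_1\big)=\mu_k\qquad\text{for all }k\ge0,$$
and every affine Markov trace arises in this way. The trace $\rho$ corresponds to $\mu_k=d^{2k}$. In particular, it is the unique affine Markov trace whose second component is $\rho_2$.
\end{theorem}

\begin{proof}
By Lemma \ref{two}, the values $\mu_k$ of an affine Markov trace satisfy the stated condition and determine $\hat\tau_2$. If two affine Markov traces agree on $\ATL n$ for some $n\ge2$, their difference on $\ATL{n+1}$ vanishes on $F_n(\ATL n)T_n$, so it is zero by Theorem \ref{reduction}. Uniqueness follows by induction.

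For existence, let $\lambda:K[z]\to K$ be the $K$-linear map with $\lambda(z^{2k})=\mu_k$ and $\lambda(z^{2k+1})=0$. If $\mu_0=1$, then $\lambda\circ\Theta$ is the required trace. In general, let $\varepsilon_n:\ATL n\to K$ be the algebra morphism that kills every $e_i$, and put
$$\hat\tau_n=\lambda\circ\Theta_n+(1-\mu_0)(-v)^{1-n}\varepsilon_n .$$
These are $\psi_n$-invariant traces with the prescribed values, and $\hat\tau_1(1)=1$. The first summand satisfies condition (2) of Definition \ref{def} because $\Theta$ does. The second satisfies it because
$$\varepsilon_{n+1}\big(F_n(h)T_n^{\pm1}\big)=-v^{\pm1}\varepsilon_n(h)\qquad\text{and}\qquad(1-\mu_0)v^{-1}=(1-\mu_0)v .$$
The assertion about $\rho$ follows from Corollary \ref{rho}.
\end{proof}

\end{document}
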